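\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Blow-up with dominant convection]{Blow-up for a reaction-diffusion
equation with dominant convection in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deal with nonnegative solutions in $\R^N$, vanishing at infinity, of
$$
u_t=\Delta u+a\cdot\nabla u^q+u^p,\qquad a\neq0,
$$
in the range $1<p<q$, which is left out by the blow-up results of Aguirre and
Escobedo (1993). We prove that compactly supported data can always produce
blow-up, and that all nontrivial solutions blow up if and only if
$p\le 1+2/N$. This completes the Fujita theorem for the equation. Blow-up takes
place only at infinity, and for $N=1$ we find its exact rate and profile. For a
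general flux $f$ dominating a reaction $g$ we show that blow-up is possible if
and only if $\int^\infty vf'(v)/(f(v)g(v))\,dv<\infty$.

Keywords: Nonlinear convection, Fujita exponent, blow-up at infinity, blow-up
rate.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq.main}
\left\{
\begin{array}{ll}
u_t=\Delta u+a\cdot\nabla u^q+u^p,\qquad & x\in\R^N,\ t>0,\\
u(x,0)=u_0(x),
\end{array}\right.
\end{equation}
where $p,q>1$, $N\ge1$ and $a\in\R^N\setminus\{0\}$. Throughout, $u_0$ is
nonnegative, nontrivial and continuous, and tends to zero at infinity. We write
$x=(x_1,x')$ and choose the axes so that $a=-be_1$, $b>0$.

There is a unique positive classical solution, bounded on compact time
intervals, in a maximal interval $[0,T)$. It tends to zero as $|x|\to\infty$
for each $t<T$. If $T<\infty$ then $\|u(\cdot,t)\|_\infty\to\infty$ as
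$t\to T$, and we say that $u$ \emph{blows up}. Otherwise $u$ is \emph{global}.

Without convection all solutions blow up precisely when $p\le1+2/N$, see
\cite{Fujita,Hayakawa,KST,AW}. The effect of the convective term was
investigated by Aguirre and Escobedo, who obtained the following result.

\begin{teo}[\cite{AE}]\label{teo-AE}
Put $p_F=\min\{1+\frac2N,\,1+\frac{2q}{N+1}\}$. If $q\le p$ some solutions of
\eqref{eq.main} blow up, and if $q\le p\le p_F$ all of them do. If $p>p_F$
there are global solutions.
\end{teo}

Related equations are treated in \cite{BandleLevine,Suzuki}, and general
accounts are given in \cite{DengLevine,QS}. Both blow-up statements in
Theorem~\ref{teo-AE} require $q\le p$, and there is a real obstruction behind
this restriction. In a bounded interval with Dirichlet conditions, convection
with $q\ge p$ makes every solution global \cite{CLS,LPSS,BKZ}; see \cite{PR}
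for more general fluxes and boundary conditions. Thus no comparison in a
bounded region can detect blow-up. As far as we know, for $p<q$ it has remained
undecided whether any solution of \eqref{eq.main} with decaying data blows up.
Our first result answers this question and closes the Fujita problem.

\begin{teo}\label{teo-fujita}
Let $1<p<q$. There are compactly supported data for which the solution of
\eqref{eq.main} blows up. All solutions blow up if and only if $p\le1+2/N$.
\end{teo}

If $p<q$ and $p\le1+2/N$, then $p\le1+\frac{2p}{N+1}<1+\frac{2q}{N+1}$. The two
theorems together therefore say that, \emph{for all $p,q>1$, every solution of
\eqref{eq.main} blows up if and only if $p\le p_F$.}

So no power flux prevents blow-up in the whole space, and one may ask whether a
stronger flux does. We answer this for the equation
\begin{equation}\label{eq.general}
\mathcal Lu\equiv u_t+\partial_{x_1}f(u)-\Delta u-g(u)=0,
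\end{equation}
with the same class of data, under the following hypothesis.
\begin{itemize}
\item[(H)] $f,g\in C^1([0,\infty))\cap C^2((0,\infty))$, $f(0)=g(0)=0$, and
$g>0$ in $(0,\infty)$. There is $k_0>0$ such that, for $v\ge k_0$, the
functions $f(v)/v$ and $f(v)/g(v)$ are positive and nondecreasing, and
$(g/f')'$ is bounded above.
\end{itemize}
Note that $f'(v)\ge f(v)/v>0$ for $v\ge k_0$. Problem \eqref{eq.main} with
$p\le q$ corresponds to $f(v)=bv^q$, $g(v)=v^p$, $k_0=1$. Define
\begin{equation}\label{eq.tau}
\tau(k)=\int_k^\infty\frac{vf'(v)}{f(v)\,g(v)}\,dv,\qquad k\ge k_0.
\end{equation}

\begin{teo}\label{teo-test}
Assume {\rm(H)}.
\begin{itemize}
\item If $\tau(k_0)<\infty$, there are compactly supported data for which the
solution of \eqref{eq.general} blows up.
\item If $\tau(k_0)=\infty$, every solution of \eqref{eq.general} with data
vanishing at infinity is global.
\end{itemize}
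\end{teo}

When $vf'(v)/f(v)$ is bounded, the test reduces to Osgood's condition
$\int^\infty dv/g(v)<\infty$. For faster fluxes it is more demanding. For
example, with $f(v)=e^v-1$ and $g(v)=v^p$, blow-up is possible exactly when
$p>2$.

The next result explains why this blow-up is invisible in bounded domains.

\begin{teo}\label{teo-set}
Assume {\rm(H)} and let $u$ be a solution of \eqref{eq.general} with
$T<\infty$. Then $u$ is bounded in $\{x_1\le L\}\times[0,T)$ for every $L$, and
it extends to a classical solution $u_\infty$ in $\R^N\times(0,\infty)$.

For problem \eqref{eq.main} with $p<q$, $p\le1+2/N$ and $u_0$ compactly
supported, this extension satisfies, on each compact set and for $t$ large,
\begin{equation}\label{eq.growup}
C^{-1}t^{\frac1{q-p}}\le u_\infty(x,t)\le Ct^{\frac1{q-p}}.
\end{equation}
\end{teo}

Blow-up at space infinity is known for the semilinear heat equation with data
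that do not decay \cite{GigaUmeda}, and for equations with a gradient damping
\cite{SoupletWeissler}. Here it is caused by a shock that leaves every bounded
set in finite time, as the following formal computation shows. Behind the
shock, convection balances reaction, $\partial_{x_1}f(u)=g(u)$. A shock of
height $h$ has the Rankine--Hugoniot speed $f(h)/h$, so as it advances along
this profile its height obeys
$$
h'=\frac{g(h)}{f'(h)}\,\frac{f(h)}h .
$$
The time needed to reach infinity is then $\tau(h)$. In the power case
$\tau(h)=\frac q{p-1}h^{1-p}$, and the predicted height and position are
\begin{equation}\label{eq.star}
h_*(t)=\Big(\frac q{(p-1)(T-t)}\Big)^{\frac1{p-1}},\qquad
s_*(t)=\frac{bq}{q-p}\,h_*(t)^{q-p}.
\end{equation}
This is a hyperbolic mechanism. For one-dimensional balance laws without
diffusion, blow-up and continuation past it were studied by Natalini,
Sinestrari and Tesei \cite{NT,NST}. We prove that for $N=1$ the prediction
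\eqref{eq.star} is exact for every solution of the parabolic problem that
blows up.

\begin{teo}\label{teo-rate}
Let $1<p<q$ and let $u$ be a solution of \eqref{eq.main} with $T<\infty$. Then
$\limsup_{t\to T}\|u(\cdot,t)\|_\infty/h_*(t)\ge1$. If $N=1$, then
\begin{equation}\label{eq.rate}
\lim_{t\to T}(T-t)^{\frac1{p-1}}\|u(\cdot,t)\|_\infty
=\Big(\frac q{p-1}\Big)^{\frac1{p-1}},
\end{equation}
and, uniformly for $\xi$ outside any neighbourhood of $1$,
\begin{equation}\label{eq.profile}
\lim_{t\to T}\frac{u(\xi s_*(t),t)}{h_*(t)}=
\begin{cases}
\xi^{\frac1{q-p}},&\text{if } 0<\xi<1,\\
0,&\text{if }\xi\le0\text{ or }\xi>1.
\end{cases}
\end{equation}
\end{teo}

The constant in \eqref{eq.rate} does not depend on $a\ne0$, and it is larger
than the one given by the ODE $U'=U^p$. We have no matching upper bound when
$N\ge2$.

The blow-up proof is a variant of Kaplan's method \cite{Kaplan}. Weighted
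integrals were also used in \cite{Rault}, for $q=2$, in unbounded intervals
with Neumann or nonlinear boundary conditions. The difficulty for $q>p$ is that
a decaying weight produces a convective loss which the reaction cannot absorb.
We first bound the solution \emph{from above} by an unbounded supersolution
$\Psi$, and then use the weight $1/f(\Psi)$. Below $\Psi$ the reaction does
absorb the loss, and nothing is wasted: the same lemma gives blow-up, the sharp
integral test and the constant in \eqref{eq.rate}.

Section~\ref{sect-special} contains the comparison functions.
Theorems~\ref{teo-test} and~\ref{teo-fujita} are proved in
Section~\ref{sect-blowup}, Theorem~\ref{teo-set} in Section~\ref{sect-set}, and
Theorem~\ref{teo-rate} in Section~\ref{sect-rate}.

\section{Special solutions}\label{sect-special}

Hypothesis (H) is in force from now on. By the \emph{power case} we mean
problem \eqref{eq.main} with $\sigma\equiv q-p>0$. We set $F(v)=f(v)/v$ and
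$\langle x\rangle=(1+|x|^2)^{1/2}$.

We use the comparison principle between a bounded subsolution and a
nonnegative supersolution which may be unbounded. It follows in the usual way,
by integrating Kato's inequality against $e^{-\langle x\rangle}$, since both
functions are bounded on the set where they are in the wrong order.

\subsection{Unbounded supersolutions}

Fix $P\in C^1([0,\infty))$, positive in $(0,\infty)$, with $P(v)=v$ for
$v\le k_0/2$ and $P=g/f'$ in $[k_0,\infty)$. Let
$$
X(v)=\int_{k_0}^v\frac{dr}{P(r)},\qquad \vartheta=\frac{f(k_0)}{g(k_0)}.
$$
Since $f'/g\ge\vartheta f'/f$ in $[k_0,\infty)$, we have
\begin{equation}\label{eq.Xlog}
X(v)\ge\vartheta\log\frac{f(v)}{f(k_0)},\qquad v\ge k_0.
\end{equation}
Hence $X$ maps $(0,\infty)$ onto $\R$. Its inverse $\Psi\in C^2(\R)$ is
increasing, with $\Psi(0)=k_0$ and $\Psi'=P(\Psi)$. In particular
\begin{equation}\label{eq.Psi}
(f(\Psi))'=g(\Psi)\ \text{ in }[0,\infty),\qquad
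\int_{X(k)}^\infty\frac{d\xi}{F(\Psi(\xi))}=\tau(k)\ \text{ for }k\ge k_0.
\end{equation}
In the power case
\begin{equation}\label{eq.powers}
X(v)=\frac{bq}\sigma(v^\sigma-1)\ \text{ for }v\ge1,\qquad
\Psi(\xi)=\Big(1+\frac{\sigma\xi}{bq}\Big)^{1/\sigma}\ \text{ for }\xi\ge0.
\end{equation}

\begin{lema}\label{lem-barrier}
There is $c>0$ with the following properties.
\begin{enumerate}
\item $\Psi(x_1+ct+A)$ is a supersolution of \eqref{eq.general} for every
$A\in\R$.
\item Given $u_0$ and $T_1<\infty$, there are $A\ge0$ and a positive
supersolution $\overline u$ in $\R^N\times[0,T_1]$ such that
$\overline u(\cdot,0)\ge u_0$ and
$\overline u\le\Psi\big((x_1+ct+A)_+\big)$. In particular
\begin{equation}\label{eq.barrier}
u(x,t)\le\Psi\big((x_1+ct+A)_+\big),\qquad t<\min\{T,T_1\}.
\end{equation}
\end{enumerate}
\end{lema}

\begin{proof}
Let $0\le\chi\le1$ be smooth, with $\chi=1$ in $[0,k_0/4]$ and $\chi=0$ in
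$[k_0/2,\infty)$. Take $0<\kappa_0\le k_0/4$ with $\kappa_0|\chi'|\le1/2$. Let
$\kappa(t)$ solve $\kappa'=g(\kappa)$ with values in $[0,\kappa_0]$, and put
$$
\overline u=\Psi+\kappa(t)\chi(\Psi),\qquad \Psi=\Psi(x_1+ct+A).
$$
With $P$, $\chi$ and their derivatives evaluated at $\Psi$,
$$
\mathcal L\overline u=(1+\kappa\chi')P\,\big(c+f'(\overline u)-P'\big)
-\kappa\chi''P^2+\chi g(\kappa)-g(\overline u).
$$
Where $\Psi\ge k_0$ this equals $P(c-P')$. Where $\Psi\le k_0$ we have
$\overline u\le k_0$ and $g(\overline u)-\chi g(\kappa)\le CP$. Indeed, this
follows from the Lipschitz continuity of $g$ if $\Psi\le k_0/4$, and from the
positivity of $P$ otherwise. So $\mathcal L\overline u\ge P(c/2-C)$ there.
As $P'$ is bounded above, $\overline u$ is a supersolution if $c$ is large,
independently of $\kappa$ and $A$.

The choice $\kappa\equiv0$ gives (1). For (2), take $\kappa(0)>0$ so small that
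$\kappa\le\kappa_0$ in $[0,T_1]$. Then $\overline u(\cdot,0)\ge\kappa(0)$
everywhere. It suffices to take $A$ so large that
$\Psi(x_1+A)\ge\|u_0\|_\infty$ on the compact set $\{u_0\ge\kappa(0)\}$.
\end{proof}

\subsection{Steep travelling waves}

An increasing travelling wave $V(x_1-\lambda t)$ with $V'=R(V)$ corresponds to
a positive solution of
\begin{equation}\label{eq.R}
R'=\Phi(v,R)\equiv f'(v)-\lambda-\frac{g(v)}R .
\end{equation}
For the blow-up rate we need waves which are steep at bounded heights and
follow a translate of $\Psi$ at large heights. Put $X_+(v)=X(\max\{v,1\})$.

\begin{lema}\label{lem-wave}
In the power case, for every $K>0$ there are $\lambda>0$ and a positive
solution $R\in C^1([0,\infty))$ of \eqref{eq.R} such that $R\ge K$ in $[0,K]$
and $\int_0^vdr/R(r)-X_+(v)$ is bounded in $[0,\infty)$.
\end{lema}

\begin{proof}
Let $\lambda=K+f'(K+1)$. Since $p>1$ we can fix $\delta\in(\sigma,q-1)$. The
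functions $R_\pm=(1\pm v^{-\delta})g/f'$ have bounded derivatives for $v\ge2$,
while
$$
\Phi(v,R_\pm)=\pm\frac{bq\,v^{q-1-\delta}}{1\pm v^{-\delta}}-\lambda
\to\pm\infty\qquad\text{as }v\to\infty.
$$
So there is $v_0\ge K+2$ such that the region $\{R_-\le R\le R_+,\ v\ge v_0\}$
is invariant for decreasing $v$. The solutions with $R(n)=R_+(n)$ converge,
along a subsequence $n\to\infty$, to a solution in $[v_0,\infty)$ lying in that
region. For it, $1/R-f'/g=O(v^{\sigma-1-\delta})$ is integrable at infinity.

We now continue $R$ to the left. It cannot vanish at a point $v>0$, because
$R'<0$ when $R$ is small. It stays bounded, because $R'$ is bounded where
$R\ge1$. Finally $-R'\ge K$ in $(0,K+1]$, so that $R\ge K$ in $(0,K]$ and $R$
is $C^1$ up to $v=0$.
\end{proof}

\section{Blow-up vs. global existence}\label{sect-blowup}

We prove first the two halves of the integral test, each in a quantitative form
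that will be used again in Section~\ref{sect-rate}. We then turn to the Fujita
exponent.

\subsection{An upper bound for the existence time}

When $N=1$ the variable $x'$ is to be omitted.

\begin{lema}\label{lem-key}
Assume $\tau(k_0)<\infty$. For every $\eps\in(0,1/2)$ there are $M_0>k>k_0$
such that, if $M\ge M_0$ and
$$
u_0(x)\ge\Psi(x_1)\quad\text{in}\quad Q=\{X(k)\le x_1\le X(M),\ |x'|\le1\},
$$
then $T\le\tau(M)/(1-2\eps)$.
\end{lema}

\begin{proof}
Let $w\le u$ be the solution with datum $\min\{u_0,\Psi(x_1)\}$. It exists at
least for $t<T$. Put $W(\xi,x',t)=w(\xi-ct,x',t)$. By Lemma~\ref{lem-barrier},
\begin{equation}\label{eq.W}
W_t+\partial_\xi\big(f(W)+cW\big)=\Delta W+g(W),\qquad 0\le W\le\Psi(\xi).
\end{equation}

\emph{Step 1. The weight.} For $\xi\ge0$ let $\eta=1/f(\Psi)$ and
$\rho=g(\Psi)/f(\Psi)$. Both functions are positive and nonincreasing, and
$\rho\le1/\vartheta$. By \eqref{eq.Psi},
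\begin{equation}\label{eq.eta}
\eta'=-\rho\eta,\qquad \eta''\ge0,\qquad
\int_{X(k)}^\infty\Psi\eta\,d\xi=\tau(k).
\end{equation}
In particular $\eta$, $\eta'$ and $\eta''$ are integrable. The main point is
the inequality
\begin{equation}\label{eq.absorb}
\rho f(W)\le g(W)+C\Psi,\qquad \xi\ge0.
\end{equation}
If $W\ge k_0$ it holds without the last term, since $W\le\Psi$ and $f/g$ is
nondecreasing. If $W<k_0$ the left-hand side is bounded, while $\Psi\ge k_0$.

Fix a smooth nondecreasing function $\psi$, with $\psi=0$ in $(-\infty,1]$ and
$\psi=1$ in $[2,\infty)$. Fix also $0\le\varphi\in C_c^\infty(\{|x'|<1\})$ with
$\int\varphi=1$. Put $\psi_k(\xi)=\psi(\xi-X(k))$, $\zeta=\psi_k\eta$, and
$$
D(t)=\int(\Psi-W)\,\zeta\varphi\,d\xi\,dx'.
$$
Then $D\ge0$. Since $W(\cdot,0)=\Psi$ in $Q$, we also have $D(0)\le\tau(M)$.

\emph{Step 2. A differential inequality.} For $t<T$ the function $W$ is
bounded, and $\zeta\varphi$ is integrable together with its derivatives up to
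order two. So we may integrate \eqref{eq.W} by parts, with no contribution from
infinity:
$$
-D'=\int\big(f(W)\zeta'+g(W)\zeta\big)\varphi
+\int W(\zeta''+c\zeta')\varphi+\int W\zeta\,\Delta_{x'}\varphi.
$$
The integrands vanish for $\xi\le X(k)$. For $\xi\ge X(k)$, \eqref{eq.eta} and
\eqref{eq.absorb} give $\zeta''+c\zeta'\ge-C\eta$ and
$$
f(W)\zeta'+g(W)\zeta=\psi_k'\eta f(W)+\psi_k\eta\big(g(W)-\rho f(W)\big)
\ge\psi_k'\eta f(W)-C\Psi\eta.
$$
Using $W\le\Psi$ once more, we obtain
\begin{equation}\label{eq.D}
-D'(t)\ge\int\frac{f(W)}{f(\Psi)}\,\psi_k'\varphi\,d\xi\,dx'-C_0\tau(k),
\end{equation}
where $C_0$ is independent of $k$, $M$ and $u_0$. We fix $k>k_0$ with
$C_0\tau(k)\le\eps$.

\emph{Step 3. The incoming flux.} Let $E$ be the support of $\psi_k'\varphi$.
Choose a continuous function $0\le w_0^*\le\Psi(x_1)$, equal to $\Psi(x_1)$ on
$E$ and supported in $\{X(k)\le x_1\le X(k)+3,\ |x'|\le1\}$. The corresponding
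solution $w^*$ does not depend on $u_0$ or $M$. It is continuous up to $t=0$,
and $\Psi>k_0$ on $E$. Hence there is $\delta>0$ such that
$$
w^*(\xi-ct,x',t)\ge k_0,\qquad
f\big(w^*(\xi-ct,x',t)\big)\ge(1-\eps)f(\Psi(\xi))
$$
in $E\times[0,\delta]$.

If $X(M)\ge X(k)+3$ then $w\ge w^*$. Since $f$ is increasing in $[k_0,\infty)$
and $\int\psi_k'\varphi=1$, \eqref{eq.D} gives $D'\le-(1-2\eps)$ for
$t<\min\{T,\delta\}$. As $D\ge0$,
$$
(1-2\eps)\min\{T,\delta\}\le\tau(M).
$$
The lemma follows by taking $M_0$ with $X(M_0)\ge X(k)+3$ and
$\tau(M_0)<(1-2\eps)\delta$.
\end{proof}

\subsection{An upper bound for the position of the shock}

Fix $T_1<\infty$ and $\mu>0$, and let $\kappa$ be a solution of
$\kappa'=g(\kappa)$ with $0<\kappa\le k_0/2$ in $[0,T_1]$. For
$t<\min\{T,T_1\}$ put
$$
h(t)=\|u(\cdot,t)\|_\infty,\qquad H(t)=\max\Big\{k_0,\max_{[0,t]}h\Big\},
$$
$$
\beta=\frac{f(u)-f(\kappa)}{u-\kappa},\qquad
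\gamma=\frac{g(u)-g(\kappa)}{u-\kappa},
$$
the quotients being derivatives where $u=\kappa$. They are bounded where
$u\le k_0$. Where $u\ge k_0$ we have $u-\kappa\ge u/2$ and
$g(u)\le f(u)/\vartheta$. Since $F$ is nondecreasing in $[k_0,\infty)$, it
follows that
\begin{equation}\label{eq.coef}
|\beta|+|\gamma|\le CF(H(t))\qquad\text{in }\R^N\times[0,t].
\end{equation}
The role of the position of the shock is played by
\begin{equation}\label{eq.s}
s(t)=\int_0^t\Big(\mu+\|\beta(\cdot,r)\|_\infty
+\frac1\mu\|\gamma(\cdot,r)\|_\infty\Big)\,dr.
\end{equation}

\begin{lema}\label{lem-front}
There is a constant $C$ such that, for $0\le r\le t<\min\{T,T_1\}$,
\begin{gather}
u(x,r)\le\frac{k_0}2+CF(H(t))^Ne^{\mu(s(t)-x_1)},\label{eq.tail}\\
X(H(t))\le s(t)+\frac N\mu\log F(H(t))+C.\label{eq.XH}
\end{gather}
\end{lema}

\begin{proof}
The function $u-\kappa$ solves the linear equation
$v_t+\partial_{x_1}(\beta v)=\Delta v+\gamma v$. Its coefficients are bounded
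in $\R^N\times[0,t]$, so it has a nonnegative fundamental solution with
Gaussian bounds \cite{Aronson}. Let $v$ be the solution with the compactly
supported datum $(u_0-\kappa(0))_+$. Then $v\ge0$, $v\ge u-\kappa$, and $v$ has
Gaussian decay. The function $z=ve^{\mu x_1}$ satisfies
$$
z_t=\Delta z-\partial_{x_1}\big((2\mu+\beta)z\big)+(\mu^2+\mu\beta+\gamma)z.
$$
Integration in space gives $\|z(r)\|_1\le\|z(0)\|_1e^{\mu s(t)}$ for $r\le t$.

By \eqref{eq.coef}, both coefficients in the last equation are bounded up to
time $t$ by $B=CF(H(t))$, and we may assume $B\ge1$. Let $\delta=(8B)^{-2}$ and
$S=\sup_{r\le t}\|z(r)\|_\infty<\infty$. We apply Duhamel's formula in
$[(r-\delta)_+,r]$, with the bound
$\|\partial_{x_1}e^{r\Delta}\phi\|_\infty\le r^{-1/2}\|\phi\|_\infty$, to get
$$
\|z(r)\|_\infty\le\|z(0)\|_\infty+(4\pi\delta)^{-N/2}\|z(0)\|_1e^{\mu s(t)}
+(2B\sqrt\delta+B\delta)S.
$$
The last term is at most $S/2$. Hence $S\le CB^Ne^{\mu s(t)}$, which gives
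\eqref{eq.tail}.

Estimate \eqref{eq.XH} is trivial if $H(t)=k_0$. Otherwise $H(t)=u(x,r)>k_0$
for some $x$ and some $r\le t$. At that point \eqref{eq.tail} gives
$x_1\le s(t)+\frac N\mu\log F(H(t))+C$, while \eqref{eq.barrier} gives
$X(H(t))\le x_1+cT_1+A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-test}]
The first statement follows from Lemma~\ref{lem-key}, since $Q$ is compact.

Let $\tau(k_0)=\infty$ and suppose $T<\infty$. We use Lemma~\ref{lem-front}
with $T_1=T$ and $\mu=2N/\vartheta$. By \eqref{eq.Xlog},
$\log F(H)\le X(H)/\vartheta+C$. So \eqref{eq.XH} yields $X(H)\le2s+C_1$ for
some $C_1>0$. Then \eqref{eq.coef} and \eqref{eq.s} give
$s'\le CF(\Psi(2s+C_1))$, that is,
$$
\int_{C_1}^{2s(t)+C_1}\frac{d\xi}{F(\Psi(\xi))}\le 2CT.
$$
By \eqref{eq.Psi} this integral diverges at infinity. Hence $s$ is bounded in
$[0,T)$, and so is $H$, a contradiction.
\end{proof}

\subsection{The Fujita exponent}

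We consider here the power case. While the solution is of moderate size, the
convection can be removed by a change of variables of Hopf--Cole type. By
Young's inequality,
$$
|\partial_{x_1}f(u)|\le\tfrac12u^p+\omega(u)|\nabla u|^2,\qquad
\omega(v)=\tfrac12b^2q^2v^{2q-2-p}.
$$
Since $2q>p+1$, the function $\omega$ is integrable at the origin, and we can
define
$$
G_\pm(v)=\int_0^v\exp\Big(\pm\int_0^r\omega\Big)\,dr.
$$
We have $G_-(v)\le v\le G_+(v)$ and $G_\pm''=\pm\omega G_\pm'$. Therefore every
positive classical solution satisfies
\begin{equation}\label{eq.G}
(\partial_t-\Delta)G_-(u)\ge\tfrac12G_-'(u)u^p,\qquad
(\partial_t-\Delta)G_+(u)\le\tfrac32G_+'(u)u^p.
\end{equation}

We use the hair-trigger and spreading theorems of Aronson and Weinberger
\cite{AW} in the following form. \emph{Let $1<p\le1+2/N$ and $\nu,\theta>0$.
There is $c^*>0$ such that every nontrivial solution $0\le v\le\theta$ in
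$\R^N$ of
\begin{equation}\label{eq.AW}
v_t=\Delta v+\nu v^p(1-v/\theta)
\end{equation}
satisfies $\min_{|x|\le c't}v(x,t)\to\theta$ as $t\to\infty$, for each
$0<c'<c^*$.}

\begin{lema}\label{lem-spread}
Let $p<q$ and $p\le1+2/N$. Let $u$ be a positive classical solution, not
necessarily bounded, of the equation in \eqref{eq.main} in
$\R^N\times(0,\infty)$. For every $k>0$ there are $c_k\in(0,1)$ and $t_k>0$
such that $u(x,t)\ge k$ for $|x|\le c_kt$, $t\ge t_k$.
\end{lema}

\begin{proof}
Take $\theta=G_-(k+1)$ and $\nu=G_-'(k+1)/2$. Then $G_-(u)$ is a supersolution
of \eqref{eq.AW}. Where $u\le k+1$ this follows from \eqref{eq.G}, as $G_-'$ is
decreasing. Elsewhere the reaction in \eqref{eq.AW} is negative. We compare,
from $t=1$ on, with the solution whose datum is
$\min\{G_-(u(\cdot,1)),\theta\}$, and use that $G_-(k)<\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-fujita}]
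Since $\tau(1)=q/(p-1)<\infty$, the first statement is contained in
Theorem~\ref{teo-test}.

Let $p\le1+2/N$ and fix $M$ and $Q$ as in Lemma~\ref{lem-key}. If $u$ were
global, Lemma~\ref{lem-spread} would give a time $t_0$ with
$u(\cdot,t_0)\ge M\ge\Psi(x_1)$ in $Q$. Lemma~\ref{lem-key}, applied from that
time on, shows that $u$ blows up, a contradiction.

For $p>1+2/N$ global solutions exist by Theorem~\ref{teo-AE}. They can also be
obtained from \eqref{eq.G}. While $u\le1$, the function $v=G_+(u)\ge u$
satisfies $v_t-\Delta v\le Cv^p$. Since $1/(p-1)<N/2$, the function
$$
\overline v=\eps(1+t)^{-\frac1{p-1}}e^{-\frac{|x|^2}{4(1+t)}}
$$
satisfies the opposite inequality if $\eps<1$ is small. So
$G_+(u_0)\le\overline v(\cdot,0)$ implies $u\le\overline v$ for all times.
\end{proof}

\section{Blow-up set}\label{sect-set}

The supersolutions of Lemma~\ref{lem-barrier} are finite at every point and
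are not affected by the blow-up time. This allows us to continue the solution
by truncating the reaction, as in \cite{BarasCohen}.

\begin{proof}[Proof of Theorem~\ref{teo-set}]
The bound in half-spaces is \eqref{eq.barrier} with $T_1=T$.

Let $u_n$ be the solution with datum $u_0$ and reaction $\min\{g,n\}$. It is
global, because $u_n\le\|u_0\|_\infty+nt$. The sequence $u_n$ is nondecreasing
and $\mathcal Lu_n\le0$. By Lemma~\ref{lem-barrier}(2), with $T_1$ arbitrary,
it is locally bounded in $\R^N\times[0,\infty)$. Thus, on any compact subset of
$\R^N\times(0,\infty)$, the functions $u_n$ take values in a fixed compact
subset of $(0,\infty)$, and they solve \eqref{eq.general} for $n$ large. By
interior parabolic estimates, $u_\infty=\lim u_n$ is a positive classical
solution. For each $t<T$ we have $u_n=u$ up to time $t$ if $n$ is large, so
$u_\infty$ extends $u$.

We now prove \eqref{eq.growup}. If $u_0$ has compact support,
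Lemma~\ref{lem-barrier}(1) gives $u_\infty\le\Psi(x_1+ct+A)$ for some $A$ and
all $t>0$. By \eqref{eq.powers} this is the upper bound.

For the lower bound, fix $k\ge1$ such that $f'\ge1+N+|P'|$ in $[k,\infty)$. Let
$c_k$ and $t_k$ be given by Lemma~\ref{lem-spread} for $u_\infty$. In the
region $\mathcal C=\{\langle x\rangle\le c_k(t-t_k)\}$ consider
$$
\underline u=\Psi(\Theta),\qquad
\Theta=X(k)+\tfrac12\big(c_k(t-t_k)-\langle x\rangle\big).
$$
There $\underline u\ge k$, so that $g=Pf'$ at $\underline u$, and
$$
\mathcal L\underline u
=P\big(\Theta_t-\Delta\Theta-P'|\nabla\Theta|^2+f'(\Theta_{x_1}-1)\big)
\le\frac P2\big(1+N+|P'|-f'\big)\le0.
$$
On $\partial\mathcal C$ we have $\underline u=k\le u_\infty$. The time sections
of $\mathcal C$ are bounded, so comparison gives $u_\infty\ge\underline u$ in
$\mathcal C$. We conclude by \eqref{eq.powers}.
\end{proof}

\section{Blow-up rate}\label{sect-rate}

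In this section we are in the power case with $T<\infty$. We take $h$, $H$ and
$s$ as in Lemma~\ref{lem-front}, with $T_1=T$ and $\mu=1$. Limits are taken as
$t\to T$, and $\sim$ means that the quotient tends to $1$. The functions in
\eqref{eq.star} satisfy
\begin{equation}\label{eq.star2}
\tau(h_*)=T-t,\qquad s_*'=bh_*^{q-1},\qquad s_*\sim X(h_*).
\end{equation}
Since $f$ and $g$ are convex, $\beta$ and $\gamma$ are largest where $u=h(t)$.
As $h\to\infty$, we deduce from \eqref{eq.s} that
\begin{equation}\label{eq.speed}
s'\sim bh^{q-1}=F(h).
\end{equation}

\subsection{A lower bound in every dimension}

\begin{lema}\label{lem-lower}
We have $\liminf s/s_*\ge1$ and $\limsup h/h_*\ge1$.
\end{lema}

\begin{proof}
By \eqref{eq.powers}, the logarithm in \eqref{eq.XH} is $o(X(H))$. Hence
$s\to\infty$ and $h\le H\le(1+o(1))\Psi(s)$. From \eqref{eq.Psi} and
\eqref{eq.speed},
$$
-\frac d{dt}\,\tau(\Psi(s))=\frac{s'}{F(\Psi(s))}\le1+o(1).
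$$
Integrating over $(t,T)$ we get $\tau(\Psi(s))\le(1+o(1))\tau(h_*)$. This means
that $\Psi(s)\ge(1-o(1))h_*$, which is the first claim. If we had
$\limsup h/h_*<1$, then \eqref{eq.star2} and \eqref{eq.speed} would give
$\limsup s/s_*<1$.
\end{proof}

\subsection{The exact rate for $N=1$}

In order to apply Lemma~\ref{lem-key} close to the blow-up time, we must know
that a translate of $\Psi$ fits under the solution to the left of its maximum.
This follows from a one-sided estimate of Oleinik type \cite{Oleinik}. We
obtain it by comparing slopes with a travelling wave, a device related to those
of \cite{FriedmanMcLeod,Galaktionov}.

\begin{lema}\label{lem-slope}
Let $N=1$. There is $A_1>0$ such that, for $T/2\le t<T$ and $y\le x$,
\begin{equation}\label{eq.slope}
X_+(u(y,t))\ge X_+(u(x,t))-(x-y)-A_1.
\end{equation}
\end{lema}

\begin{proof}
For each $T'<T$, the solution is smooth and positive in $\R\times[T/2,T']$,
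and $u$ and $u_x$ are bounded there. Let $K$ be a bound for $u$ and $|u_x|$ at
time $T/2$, and let $R$ be given by Lemma~\ref{lem-wave}. Then $Z=u_x-R(u)$ is
nonpositive at time $T/2$. By \eqref{eq.R}, $R''-f''=-g'/R+gR'/R^2$, and so
\begin{align*}
Z_t-Z_{xx}+f'(u)Z_x&=(R''-f'')u_x^2+g'u_x-gR'\\
&=\Big(\frac{gR'}{R^2}(u_x+R)-\frac{g'u_x}R\Big)Z.
\end{align*}
Both $Z$ and the coefficients are bounded in $\R\times[T/2,T']$. The maximum
principle gives $Z\le0$, that is, $\partial_x\int_0^udr/R(r)\le1$. We integrate
from $y$ to $x$ and use the last property in Lemma~\ref{lem-wave}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-rate}]
In view of Lemma~\ref{lem-lower} we may assume $N=1$. Let $x_m(t)$ be a point
of maximum of $u(\cdot,t)$.

\emph{Upper bound.} Fix $\eps\in(0,1/2)$, and for $t$ close to $T$ put
$\ell=X(h(t))-A_1$. By \eqref{eq.slope},
$$
u(x+x_m(t)-\ell,t)\ge\Psi(x),\qquad 0<x\le\ell.
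$$
Since $\ell\to\infty$, we can apply Lemma~\ref{lem-key} to this translate of
$u(\cdot,t)$, with $M=\Psi(\ell)$. It gives
$(1-2\eps)(T-t)\le\tau(\Psi(\ell))$. Now $\Psi(\ell)\sim h$ by
\eqref{eq.powers}, and $\eps$ is arbitrary. Hence $\limsup h/h_*\le1$. Together
with \eqref{eq.star2}, \eqref{eq.speed} and Lemma~\ref{lem-lower}, this implies
\begin{equation}\label{eq.ssim}
s\sim s_*.
\end{equation}

\emph{Lower bound.} Suppose that $h(t_n)\le(1-2\eps)h_*(t_n)$ for some
$\eps\in(0,1/2)$ and some sequence $t_n\to T$. Choose $\theta\in(0,1)$ with
$(1-2\eps)^{1-p}-q\theta\ge(1-\eps)^{1-p}$, and let
$t_n'=t_n+\theta(T-t_n)$. Comparison with the ODE $U'=U^p$ gives, for
$t_n\le t\le t_n'$,
$$
h(t)^{1-p}\ge h(t_n)^{1-p}-(p-1)(t-t_n)\ge(1-\eps)^{1-p}h_*(t_n)^{1-p}.
$$
So $h\le(1-\eps)h_*$ in $[t_n,t_n']$. By \eqref{eq.star2} and
\eqref{eq.speed},
$$
\limsup_{n\to\infty}\frac{s(t_n')-s(t_n)}{s_*(t_n')-s_*(t_n)}
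\le(1-\eps)^{q-1}<1.
$$
On the other hand, $s_*(t_n')/s_*(t_n)=(1-\theta)^{-\sigma/(p-1)}$ is a
constant larger than $1$, so \eqref{eq.ssim} forces this quotient to tend to
$1$. This contradiction proves $h\sim h_*$, which is \eqref{eq.rate}.

\emph{Profile.} From \eqref{eq.barrier} and \eqref{eq.powers},
$$
u(\xi s_*,t)\le\big(\xi_+^{1/\sigma}+o(1)\big)h_*
\qquad\text{uniformly for }\xi\le1.
$$
Next, $H\sim h_*$, so $\log F(H)=o(s_*)$. By \eqref{eq.tail} and
\eqref{eq.ssim}, for each $\eps>0$ we have $u(x,t)\le1$ for
$x\ge(1+\eps)s_*$ and $t$ close to $T$. These two bounds show that
$x_m\sim s_*$. Finally, for $0\le\xi\le1-\eps$, \eqref{eq.slope} gives
$$
X_+(u(\xi s_*,t))\ge X(h)-x_m+\xi s_*-A_1=(\xi-o(1))s_*,
$$
uniformly in $\xi$. By \eqref{eq.powers} this means that
$u(\xi s_*,t)\ge(\xi^{1/\sigma}-o(1))h_*$, and \eqref{eq.profile} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} {\sc J. Aguirre and M. Escobedo.}
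{\it On the blow-up of solutions of a convective reaction diffusion equation.}
Proc. Roy. Soc. Edinburgh Sect. A {\bf123} (1993), 433--460.

\bibitem{Aronson} {\sc D.G. Aronson.}
{\it Non-negative solutions of linear parabolic equations.}
Ann. Scuola Norm. Sup. Pisa (3) {\bf22} (1968), 607--694.

\bibitem{AW} {\sc D.G. Aronson and H.F. Weinberger.}
{\it Multidimensional nonlinear diffusion arising in population genetics.}
Adv. Math. {\bf30} (1978), 33--76.

\bibitem{BandleLevine} {\sc C. Bandle and H.A. Levine.}
{\it Fujita type phenomena for reaction-diffusion equations with convection
like terms.} Differential Integral Equations {\bf7} (1994), 1169--1193.

\bibitem{BarasCohen} {\sc P. Baras and L. Cohen.}
{\it Complete blow-up after $T_{\max}$ for the solution of a semilinear heat
equation.} J. Funct. Anal. {\bf71} (1987), 142--174.

\bibitem{BKZ} {\sc B. Bilgen, V. Kalantarov and S. Zelik.}
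{\it Preventing blow up by convective terms in dissipative PDEs.}
arXiv:1509.03845.

\bibitem{CLS} {\sc T.F. Chen, H.A. Levine and P.E. Sacks.}
{\it Analysis of a convective reaction-diffusion equation.}
Nonlinear Anal. {\bf12} (1988), 1349--1370.

\bibitem{DengLevine} {\sc K. Deng and H.A. Levine.}
{\it The role of critical exponents in blow-up theorems: the sequel.}
J. Math. Anal. Appl. {\bf243} (2000), 85--126.

\bibitem{FriedmanMcLeod} {\sc A. Friedman and B. McLeod.}
{\it Blow-up of positive solutions of semilinear heat equations.}
Indiana Univ. Math. J. {\bf34} (1985), 425--447.

\bibitem{Fujita} {\sc H. Fujita.}
{\it On the blowing up of solutions of the Cauchy problem for
$u_t=\Delta u+u^{1+\alpha}$.} J. Fac. Sci. Univ. Tokyo Sect. I {\bf13} (1966),
109--124.

\bibitem{Galaktionov} {\sc V.A. Galaktionov.}
Geometric Sturmian theory of nonlinear parabolic equations and applications.
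Chapman \& Hall/CRC, Boca Raton, 2004.

\bibitem{GigaUmeda} {\sc Y. Giga and N. Umeda.}
{\it On blow-up at space infinity for semilinear heat equations.}
J. Math. Anal. Appl. {\bf316} (2006), 538--555.

\bibitem{Hayakawa} {\sc K. Hayakawa.}
{\it On nonexistence of global solutions of some semilinear parabolic
differential equations.} Proc. Japan Acad. {\bf49} (1973), 503--505.

\bibitem{Kaplan} {\sc S. Kaplan.}
{\it On the growth of solutions of quasi-linear parabolic equations.}
Comm. Pure Appl. Math. {\bf16} (1963), 305--330.

\bibitem{KST} {\sc K. Kobayashi, T. Sirao and H. Tanaka.}
{\it On the growing up problem for semilinear heat equations.}
J. Math. Soc. Japan {\bf29} (1977), 407--424.

\bibitem{LPSS} {\sc H.A. Levine, L.E. Payne, P.E. Sacks and B. Straughan.}
{\it Analysis of a convective reaction-diffusion equation II.}
SIAM J. Math. Anal. {\bf20} (1989), 133--147.

\bibitem{NST} {\sc R. Natalini, C. Sinestrari and A. Tesei.}
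{\it Incomplete blowup of solutions of quasilinear hyperbolic balance laws.}
Arch. Rational Mech. Anal. {\bf135} (1996), 259--296.

\bibitem{NT} {\sc R. Natalini and A. Tesei.}
{\it Blow-up of solutions for a class of balance laws.}
Comm. Partial Differential Equations {\bf19} (1994), 417--453.

\bibitem{Oleinik} {\sc O.A. Oleinik.}
{\it Discontinuous solutions of non-linear differential equations.}
Uspekhi Mat. Nauk {\bf12} (1957), no.~3, 3--73.

\bibitem{PR} {\sc G. Pincet Mailly and J.-F. Rault.}
{\it Nonlinear convection in reaction-diffusion equations under dynamical
boundary conditions.} Electron. J. Differential Equations {\bf2013} (2013),
no.~10, 1--14.

\bibitem{QS} {\sc P. Quittner and Ph. Souplet.}
Superlinear parabolic problems. Blow-up, global existence and steady states.
Second edition, Birkh\"auser, Cham, 2019.

\bibitem{Rault} {\sc J.-F. Rault.}
{\it A bifurcation for a generalized Burger's equation in dimension one.}
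arXiv:1010.1468.

\bibitem{SoupletWeissler} {\sc Ph. Souplet and F.B. Weissler.}
{\it Poincar\'e's inequality and global solutions of a nonlinear parabolic
equation.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf16} (1999), no.~3.

\bibitem{Suzuki} {\sc R. Suzuki.}
{\it Existence and nonexistence of global solutions to quasilinear parabolic
equations with convection.} Hokkaido Math. J. {\bf27} (1998), 147--196.

\end{thebibliography}
\end{document}
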